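\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\set}[1]{\left\{#1\right\}}
\def\mR{\mathbb{R}}
\def\mZ{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\ep{\epsilon}
\def\ce{\coloneqq}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\FRAC}{FRAC}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cone}{cone}

\title[A Local Criterion for $\LS_+$-Minimal Graphs]{A Local Criterion for Minimal Obstruction Graphs \\ for the Lov\'asz--Schrijver SDP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\ell$-minimal graphs, which have $3\ell$ vertices and rank $\ell$ with respect to the Lov\'asz--Schrijver SDP operator $\LS_+$. We show that a stretched clique on $\ell+2$ parts, three of them unstretched, is $\ell$-minimal whenever an explicit auxiliary graph is $K_4$-free. Apart from one $12$-vertex configuration, which is a true exception, this condition is also necessary for the stability number to require $\ell$ rounds. We deduce that there are $50^{(1/6+o(1))\ell^2}$ stretched cliques of this kind whose stability number requires $\ell$ rounds, and that their largest edge density tends to $1/5$. The best previously stated lower bound on the number of $\ell$-minimal graphs was $2^{\ell-1}$, and the known infinite families have edge density tending to $1/9$. We also show that cubic graphs can have linear $\LS_+$-rank.
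\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $G$ be a simple graph with stability number $\alpha(G)$ and clique number $\omega(G)$. Its \emph{stable set polytope} $\STAB(G)$ is the convex hull of the incidence vectors $\chi_X$ of its stable sets $X$. Starting from
\[
\FRAC(G) \ce \set{x \in [0,1]^{V(G)} : x_w + x_{w'} \leq 1 \text{ for every edge } ww'},
\]
the operator $\LS_+$ of Lov\'asz and Schrijver~\cite{LS91} produces nested relaxations $\LS_+^p(G)$ of $\STAB(G)$, for $p \geq 0$. The \emph{$\LS_+$-rank} $r_+(G)$ is the least $p$ with $\LS_+^p(G) = \STAB(G)$. We also write $r_\alpha(G)$ for the least $p$ such that $\sum_w x_w \leq \alpha(G)$ is valid for $\LS_+^p(G)$. Clearly $r_\alpha(G) \leq r_+(G)$. Lipt\'ak and Tun\c{c}el~\cite{LT03} proved the following bound.

\begin{theorem}\label{thmLT}
Every graph $G$ satisfies $r_+(G) \leq |V(G)|/3$.
\end{theorem}

A graph with $3\ell$ vertices and $\LS_+$-rank $\ell$ is called \emph{$\ell$-minimal}. Such graphs were found for $\ell=2$ in~\cite{LT03} and for $\ell=3$ by Escalante, Montelar, and Nasini~\cite{EMN06}. Au and Tun\c{c}el~\cite{AT24} found a $4$-minimal graph $G_{4,1}$ by means of numerical certificates. They asked whether $\ell$-minimal graphs exist for all $\ell$, how fast their number $c(\ell)$ grows (up to isomorphism), and how large their maximum edge density $d^+(\ell)$ is.

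These examples are all \emph{stretched cliques}. The vertex set of a stretched clique is partitioned into \emph{parts} $P_1,\ldots,P_n$, every two of which are joined by at least one edge. Each part is either a \emph{singleton} or a \emph{stretched part}. A stretched part is an induced path $u_i h_i v_i$ whose \emph{hub} $h_i$ has no neighbours other than the \emph{wings} $u_i$ and $v_i$. Let $\K_{n,d}$ be the class of stretched cliques with $n$ parts, of which $d$ are stretched. The graphs in $\K_{\ell+2,\ell-1}$ have $3\ell$ vertices.

In~\cite{AT25}, Au and Tun\c{c}el settled the existence question with the following result, and deduced that $c(\ell) \geq 2^{\ell-1}$.

\begin{theorem}\label{thmAT}
Let $G \in \K_{n,d}$ with $n \geq 3$, and suppose that every two stretched parts are joined by exactly one edge. Then $r_\alpha(G) \geq n+1-\max\set{3,\omega(G)}$.
\end{theorem}

The $\ell$-minimal graphs obtained in this way have edge density $\frac19+o(1)$. A computer search~\cite{AT25b} then gave $c(3) \geq 49$ and $c(4) \geq 4107$, far more than the $13$ and $588$ graphs that Theorem~\ref{thmAT} accounts for.

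In this paper we remove the one-edge hypothesis and prove a converse. Call wings and singletons \emph{ports}, and say that a port \emph{sees} another part if it has a neighbour there. Two ports $w \in P_i$ and $w' \in P_j$, with $i \neq j$, are \emph{linked} if $w$ sees $P_j$ and $w'$ sees $P_i$. The \emph{link graph} $G^*$ has the ports as vertices and the linked pairs as edges. Adjacent ports are always linked. Under the hypothesis of Theorem~\ref{thmAT} there are no other links.

Four stretched parts form a \emph{twisted square} if they can be indexed by $\mZ_4$, and their wings named, so that the edges between them are
\[
u_1u_3, \quad u_2u_4, \quad u_iv_{i+1} \text{ and } u_iv_{i-1} \ \ (i \in \mZ_4),
\]
together with any subset of the four edges $v_iv_{i+1}$. Our main result is the following.

\begin{theorem}\label{thmMain}
Let $G \in \K_{n,d}$ with $n \geq 3$.
\begin{itemize}
\item[(i)] We have $n+1-\max\set{3,\omega(G^*)} \leq r_\alpha(G) \leq n-2$.
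\item[(ii)] If four parts contain a $K_4$ of $G^*$ and do not form a twisted square, then $r_\alpha(G) \leq n-3$.
\end{itemize}
In particular, every $G \in \K_{\ell+2,\ell-1}$ with $K_4$-free link graph is $\ell$-minimal. If $G \in \K_{n,d}$ has no twisted square, then $r_\alpha(G) = n-2$ if and only if $G^*$ is $K_4$-free.
\end{theorem}

The exception in (ii) cannot be removed: Proposition~\ref{propTwisted} gives a graph in $\K_{7,4}$ with $r_\alpha = 5$ whose link graph contains $K_4$.

In $G_{4,1}$, every wing is adjacent to exactly two of the three singletons. For all graphs built in this way we obtain a complete classification, with no exception and with $r_+$ in place of $r_\alpha$.

\begin{theorem}\label{thmBalanced}
Let $G \in \K_{\ell+2,\ell-1}$, and suppose that every wing is adjacent to exactly two singletons. Then $G$ is $\ell$-minimal if and only if no two linked wings are adjacent to the same two singletons.
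\end{theorem}

Next, let $\M_\ell \ce \set{G \in \K_{\ell+2,\ell-1} : r_\alpha(G) = \ell}$. Every graph in $\M_\ell$ is $\ell$-minimal. The two halves of Theorem~\ref{thmMain} are close enough to give sharp asymptotics.

\begin{theorem}\label{thmCount}
As $\ell \to \infty$,
\begin{itemize}
\item[(i)] $\M_\ell$ contains $50^{(1/6+o(1))\ell^2}$ non-isomorphic graphs;
\item[(ii)] the largest number of edges of a graph in $\M_\ell$ is $(\frac{9}{10}+o(1))\ell^2$.
\end{itemize}
Hence $c(\ell) \geq 50^{(1/6-o(1))\ell^2}$ and $d^+(\ell) \geq \frac15 - o(1)$.
\end{theorem}

Since there are at most $2^{9\ell^2/2}$ graphs on $3\ell$ vertices, it follows that $\log c(\ell) = \Theta(\ell^2)$. This order of growth can also be extracted from Theorem~\ref{thmAT}, but that theorem covers at most $27^{(1/6+o(1))\ell^2}$ of the graphs in $\M_\ell$ (see Section~\ref{sec6}). We do not characterize all $\ell$-minimal graphs, and the upper bounds in Theorem~\ref{thmCount} concern $\M_\ell$ only.

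Section~\ref{sec2} collects notation and standard facts. We prove the lower bound of Theorem~\ref{thmMain} in Section~\ref{sec3}, and the upper bounds and Theorem~\ref{thmBalanced} in Section~\ref{sec4}. Section~\ref{sec5} treats twisted squares, and Section~\ref{sec6} proves Theorem~\ref{thmCount}. In Section~\ref{sec7} we answer two further questions from~\cite{AT24} by showing that cubic graphs can have linear rank. Section~\ref{sec8} lists what remains open.

\section{Preliminaries}\label{sec2}

\subsection{The $\LS_+$ operator}

Let $P \subseteq [0,1]^V$ be convex, and let $\cone(P) \ce \set{(\lambda,\lambda x) : \lambda \geq 0,\ x \in P}$, where the new coordinate has index $0$. Then $\LS_+(P)$ consists of those $x$ for which some symmetric matrix $Y \succeq 0$ satisfies
\[
Ye_0 = \diag(Y) = (1,x), \qquad Ye_w,\ Y(e_0-e_w) \in \cone(P) \quad \text{for all } w \in V.
\]
We set $\LS_+^0(G) \ce \FRAC(G)$ and $\LS_+^{p+1}(G) \ce \LS_+(\LS_+^p(G))$. When $G$ is understood, we write $C_p \ce \cone(\LS_+^p(G))$. For a stable set $X$, the vector $\hat X \ce (1,\chi_X)$ lies in every $C_p$.

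We identify an affine function with its coefficient vector, and we use a vertex name $w$ for the variable $x_w$. Given $Y$ as above, put $L(fg) \ce f^{\top}Yg$ and $L(f) \ce L(f \cdot 1)$ for affine $f,g$. Then $L(f^2) \geq 0$ and $L(w^2) = L(w)$. Moreover, $L(\psi\varphi) \geq 0$ whenever $\psi$ is a \emph{literal} $w$ or $1-w$, and $\varphi$ is nonnegative on $P \cap \set{\psi=1}$. If $P \subseteq \FRAC(G)$, it follows that $L(ww')=0$ for every edge $ww'$.

The following facts are standard~\cite{LS91}.

\begin{lemma}\label{lemBasic}
Let $p \geq 0$.
\begin{itemize}
\item[(i)] If $H$ is an induced subgraph of $G$, then every point of $\LS_+^p(G)$ restricts to a point of $\LS_+^p(H)$. Also, $r_+(H) \leq r_+(G)$.
\item[(ii)] If, for some vertex $w$, an inequality is valid for both $\LS_+^p(G) \cap \set{x_w=0}$ and $\LS_+^p(G) \cap \set{x_w=1}$, then it is valid for $\LS_+^{p+1}(G)$.
\item[(iii)] Let $a \geq 0$ and $b>0$. If $a^{\top}x \leq b$ is valid for $\LS_+^p(G) \cap \set{x_w=1}$ for every vertex $w$, then it is valid for $\LS_+^{p+1}(G)$.
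\end{itemize}
\end{lemma}

\subsection{Stable sets of stretched cliques}

Let $G \in \K_{n,d}$. Put $y_i \ce u_i+h_i+v_i-1$ if $P_i$ is stretched, and $y_i \ce w$ if $P_i = \set{w}$. The edge inequalities give
\begin{equation}\label{eqPort}
y_i \leq w \quad \text{on } \FRAC(G), \text{ for every port } w \in P_i.
\end{equation}
A part is \emph{full} in a stable set if the set contains all of its ports. Since every two parts are adjacent, at most one part is full.

Let $S$ be the set of hubs, and let $T_i$ consist of the ports of $P_i$ and the hubs outside $P_i$. The sets $T_i$ show that $\alpha(G)=d+1$, and the maximum stable sets each have exactly one full part. The inequality defining $r_\alpha(G)$ is $s \geq 0$, where
\[
s \ce 1-\sum_{i=1}^n y_i.
\]
We extend affine functions homogeneously to vectors with a $0$-coordinate. Thus $s(\hat S)=1$.

\section{Lower bounds via perturbing maximum stable sets}\label{sec3}

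As in~\cite{AT25}, our certificate matrices are small perturbations of a sum of matrices $\hat T\hat T^{\top}$ over maximum stable sets $T$. We track feasible directions instead of one witness vector. As a result, we never need $s \geq 0$ to define a facet.

Fix $G \in \K_{n,d}$. For $I \subseteq [n]$, let $\T_I$ be the family of maximum stable sets whose full part is indexed by $I$, and which agree with $S$ on every part not indexed by $I$. Define
\[
c_I \ce \sum_{T \in \T_I} \hat T, \qquad Z_I \ce \operatorname{span}\set{\hat T : T \in \T_I},
\]
\[
D_p(I) \ce \set{z : c_I + \ep z \in C_p \text{ for all sufficiently small } \ep>0}.
\]
Then $D_p(I)$ is a convex cone containing $Z_I$, and $D_p(I) \subseteq D_p(I')$ whenever $I \subseteq I'$. Since $s(c_I)=0$, we have
\begin{equation}\label{eqWitness}
z \in D_p(I) \text{ and } s(z)<0 \quad \Longrightarrow \quad r_\alpha(G) > p.
\end{equation}
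The next lemma gains one round of $\LS_+$.

\begin{lemma}\label{lemRound}
Let $z = \sum_X \mu_X \hat X$, where the sum is over stable sets and $\mu_X \geq 0$ for all $X \neq S$. Suppose that the following hold.
\begin{itemize}
\item[(a)] There are $X_0 \neq S$ and $m \in \mR$ with $\hat X_0 - m\hat S \in Z_I$ and $m^2\mu_{X_0}+\mu_S>0$.
\item[(b)] For each $j \in [n]$, either $-\hat S \in D_p(I \setminus \set{j})$, or else $z \in D_p(I \setminus \set{j})$ and every $X$ with $\mu_X \neq 0$ agrees with $S$ on $P_j$.
\end{itemize}
Then $z \in D_{p+1}(I)$.
\end{lemma}

\begin{proof}
Consider
\[
Y \ce \sum_{T \in \T_I} \hat T\hat T^{\top} + \ep\sum_X \mu_X \hat X\hat X^{\top}.
\]
It satisfies $Ye_0 = \diag(Y) = c_I+\ep z$.

Given a vector $f$, put $a \ce f^{\top}\hat S$ and $g \ce f^{\top}(\hat X_0-m\hat S)$. By (a) and Cauchy--Schwarz, $g^2 \leq \kappa\sum_{T \in \T_I}(f^{\top}\hat T)^2$ for a constant $\kappa$. Also,
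\[
\sum_X \mu_X (f^{\top}\hat X)^2 \geq \mu_Sa^2+\mu_{X_0}(ma+g)^2 \geq -\kappa' g^2
\]
for a constant $\kappa' \geq 0$, because the coefficient of $a^2$ is positive. Hence $Y \succeq 0$ for small $\ep$.

Now let $w \in P_j$. The vector $Ye_w$ is obtained from the sum $c_I+\ep z$ by keeping only the sets that contain $w$. For $Y(e_0-e_w)$ we keep only those that avoid $w$. If $S$ is not kept, the result is a nonnegative combination of vectors $\hat X$, and so lies in $C_p$. If $S$ is kept, then so is every set in $\T_{I \setminus \set{j}}$. The result is then a nonnegative combination of vectors $\hat X$, plus $c_{I \setminus \set{j}}+\ep\mu_S\hat S$ in the first case of (b), or plus $c_{I \setminus \set{j}}+\ep z$ in the second. Either way it lies in $C_p$ for small $\ep$. Therefore $Ye_0 \in C_{p+1}$.
\end{proof}

Say that $i \in I$ is \emph{loose in $I$} if $P_i$ is stretched and each of its wings fails to see some other part indexed by $I$.

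\begin{lemma}\label{lemLoose}
If $i$ is loose in $I$, then $\hat S+e_{h_i} \in Z_I$.
\end{lemma}

\begin{proof}
Choose $a,b \in I \setminus \set{i}$ such that $u_i$ does not see $P_a$ and $v_i$ does not see $P_b$. Replacing $h_i$ by $u_i$ in $T_a$ gives another member of $\T_I$, so $e_{u_i}-e_{h_i} \in Z_I$. Likewise $e_{v_i}-e_{h_i} \in Z_I$. Subtract both vectors from $\hat T_i = \hat S-e_{h_i}+e_{u_i}+e_{v_i}$.
\end{proof}

\begin{proposition}\label{propLower}
Suppose that $|I| \geq k \geq 3$, and that the parts indexed by $I$ contain no $K_{k+1}$ of $G^*$. Then $-\hat S \in D_{|I|-k}(I)$.
\end{proposition}

\begin{proof}
We use induction on $|I|$. Let $|I|=k$. Each inequality defining $C_0$ involves vertices from at most two parts. Hence, for some $i \in I$, it has the same slack at $\hat T_i$ as at $\hat S$. It follows that $c_I-\hat S \in C_0$.

Now let $|I|>k$. Some $i$ is loose in $I$. Otherwise each part indexed by $I$ would have a port seeing all the others, and these ports would form a clique of size $|I|$ in $G^*$. Let $X_0 \ce S \setminus \set{h_i}$. By Lemma~\ref{lemLoose}, $\hat X_0-2\hat S \in Z_I$.

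Apply Lemma~\ref{lemRound} to $z \ce \hat X_0-3\hat S$, with $m=2$ and $p=|I|-k-1$. Condition (a) holds since $4-3>0$. The first alternative of (b) holds for $j \in I$ by induction, and then for $j \notin I$ by monotonicity. So $z \in D_{p+1}(I)$. Since $z+\hat S \in Z_I$, the claim follows.
\end{proof}

Taking $I=[n]$ and $k = \max\set{3,\omega(G^*)}$, and using~\eqref{eqWitness}, we obtain the lower bound in Theorem~\ref{thmMain}(i).

\section{Upper bounds and the classification}\label{sec4}

We first show that adding a part costs at most one round, in the two forms that we need.

\begin{lemma}\label{lemBranch}
Let $G \in \K_{n,d}$ with $n \geq 2$. Then $r_\alpha(G) \leq n-2$. Moreover, if $n \geq 5$ and $r_\alpha(G-P_i) \leq n-4$ for some $i$, then $r_\alpha(G) \leq n-3$.
\end{lemma}

\begin{proof}
For $n=2$, apply~\eqref{eqPort} to the ends of an edge between the two parts. Let $n \geq 3$ and fix $i$. Some port $w \in P_i$ sees $t \geq (n-1)/2$ other parts.

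If $x_w=0$, then $y_i \leq 0$ by~\eqref{eqPort}. Thus $s \geq 0$ follows from the corresponding inequality for $G-P_i$.

If $x_w=1$, then $y_j \leq 0$ for each part $P_j$ seen by $w$. When $t=n-1$, this already gives $s \geq 0$. Otherwise $P_i$ has a second wing $w'$, and $y_i=x_{w'}$. The singleton $\set{w'}$ and the parts not seen by $w$ induce a stretched clique with $n-t$ parts, and $s \geq 0$ follows from the corresponding inequality for that graph.

By Lemma~\ref{lemBasic}(i),(ii) and induction,
\[
r_\alpha(G) \leq 1+\max\set{r_\alpha(G-P_i),\ n-t-2}.
\]
Both claims follow, since $t \geq 1$ always and $t \geq 2$ when $n \geq 5$.
\end{proof}

For four parts, a single square provides the certificate.

\begin{proposition}\label{propFour}
Let $G \in \K_{4,d}$. If $G^*$ contains $K_4$ and $G$ is not a twisted square, then $r_\alpha(G) \leq 1$.
\end{proposition}

\begin{proof}
Name the ports so that $u_1,\ldots,u_4$ are pairwise linked, where $u_i$ may be a singleton. Let $\Gamma$ be the graph on $[4]$ whose edges are the pairs $ij$ with $u_iu_j \notin E(G)$. If $ij \in \Gamma$, then both parts are stretched and $u_iv_j, v_iu_j \in E(G)$. Choose the four ports so that $\Gamma$ has as few edges as possible.

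If $i$ had degree $3$ in $\Gamma$, then replacing $u_i$ by $v_i$ would remove three edges of $\Gamma$. So $\Gamma$ has maximum degree at most $2$.

Suppose that $\Gamma$ is the cycle $1234$. If some $v_i$ saw $P_{i+2}$, then replacing $u_i$ by $v_i$ would remove two edges of $\Gamma$ and add at most one. Hence $u_iu_{i+2}$ is the only edge between $P_i$ and $P_{i+2}$, and $G$ is a twisted square, contrary to assumption. We conclude that the set $B$ of vertices of degree $2$ in $\Gamma$ has $|B| \leq 3$.

Put $q_i \ce 1-h_i-v_i$ if $P_i$ is stretched and $q_i \ce 0$ otherwise. Then $q_i \geq 0$ on $\FRAC(G)$, and $s = 1-\sum_i u_i+\sum_i q_i$. Let $L$ be the functional of a certificate matrix for a point of $\LS_+(G)$. For all $i,j$,
\begin{equation}\label{eqQ1}
0 \leq L(u_iq_j) \leq L(q_j), \qquad L(q_iq_j) \leq L(q_j).
\end{equation}
The last inequality holds because $L(h_iq_j)$ and $L(v_iq_j)$ are nonnegative. For $ij \in \Gamma$, the edges $h_ju_j$, $h_jv_j$ and $v_ju_i$ give
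\begin{equation}\label{eqQ2}
\begin{aligned}
L(u_iq_j)-L(u_iu_j) &= L(u_i(1-h_j-u_j)) \geq 0,\\
L(u_jq_j)-L(u_iu_j) &= L(u_j(1-v_j-u_i)) \geq 0.
\end{aligned}
\end{equation}
Let $\sigma_j \ce \sum_{i : ij \in \Gamma} L(u_iu_j)$. By~\eqref{eqQ1} and~\eqref{eqQ2}, we have $\sigma_j \leq L(q_j)$ for $j \notin B$, and $\sum_i L(u_iq_j) \geq \frac32\sigma_j$ for $j \in B$. Therefore, with $f \ce 1-\sum_i u_i+\frac13\sum_{j \in B}q_j$,
\begin{align*}
0 \leq L(f^2) &= 1-\sum_i L(u_i)+\sum_j \sigma_j+\frac23\sum_{j \in B}\Big(L(q_j)-\sum_i L(u_iq_j)\Big)+\frac19\sum_{i,j \in B}L(q_iq_j)\\
&\leq 1-\sum_i L(u_i)+\sum_{j \notin B}L(q_j)+\Big(\frac23+\frac{|B|}{9}\Big)\sum_{j \in B}L(q_j) \leq L(s). \qedhere
\end{align*}
\end{proof}

Lemma~\ref{lemBranch} gives the upper bound in Theorem~\ref{thmMain}(i). For (ii), apply Proposition~\ref{propFour} to the four given parts, and add the other parts one at a time using Lemma~\ref{lemBranch}. The last statements of Theorem~\ref{thmMain} follow from (i), (ii) and Theorem~\ref{thmLT}.

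To prove Theorem~\ref{thmBalanced}, we must also rule out the other facets of $\STAB(G)$. Let $\Delta$ be the triangle of singletons. The \emph{type} of a wing is the vertex of $\Delta$ that is not adjacent to it. We write $a(X) \ce \sum_{w \in X}a_w$.

\begin{lemma}\label{lemFacet}
Let $G$ be as in Theorem~\ref{thmBalanced}. If $r_+(G)=\ell$, then $r_\alpha(G)=\ell$.
\end{lemma}

\begin{proof}
We first claim that if $a \geq 0$, and $a^{\top}x \leq b$ is valid for $\STAB(G)$ but not for $\LS_+^{\ell-1}(G)$, then
\begin{equation}\label{eqHalf}
2a(S)+a(\Delta)>2b.
\end{equation}
For $\ell=1$ this holds because $(\frac12,\frac12,\frac12)$ is the only fractional vertex of $\FRAC(K_3)$.

Let $\ell \geq 2$. Necessarily $b>0$, so by Lemma~\ref{lemBasic}(iii) the inequality is violated by a point of $\LS_+^{\ell-2}(G)$ with $x_w=1$ for some $w$. Let $G'$ be obtained by deleting $w$ and its neighbours. The restricted inequality, with right-hand side $b-a_w$, is valid for $\STAB(G')$ but not for $\LS_+^{\ell-2}(G')$. By Theorem~\ref{thmLT}, $G'$ has at least $3\ell-3$ vertices, so $w$ has degree at most $2$. Every port has degree at least $3$, and hence $w$ is a hub. Now~\eqref{eqHalf} follows by induction applied to $G'$.

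Since $r_+(G)=\ell$, some facet-defining inequality $a^{\top}x \leq b$ of $\STAB(G)$, with $a \geq 0$, is not valid for $\LS_+^{\ell-1}(G)$. All entries of $a$ are positive, since otherwise a graph with fewer than $3\ell$ vertices would have rank at least $\ell$. Let $X$ be a stable set with $a(X)=b$. Then $X$ is inclusion-wise maximal, so it meets every stretched part.

Suppose that $X$ has no full part. Then it consists of exactly one vertex from each stretched part. For $t \in \Delta$, let $X_t$ consist of $t$, the wings of type $t$ in $X$, and the hubs of all stretched parts that contain no such wing. These three sets are stable, and
\[
\sum_{t \in \Delta}\chi_{X_t} = 2\chi_S+\chi_\Delta+\chi_X.
\]
Thus $2a(S)+a(\Delta)+b \leq 3b$, contradicting~\eqref{eqHalf}.

So every stable set on the facet has a full part, and hence has size $\ell$. The facet is therefore defined by $s \geq 0$.
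\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBalanced}]
Suppose that no two wings of the same type are linked. Colour each wing by its type and each singleton by itself. This is a proper $3$-colouring of $G^*$, so $G$ is $\ell$-minimal by Theorem~\ref{thmMain}.

Conversely, two linked wings of the same type form a $K_4$ of $G^*$ with their two neighbours in $\Delta$. The four parts involved include a singleton, so they do not form a twisted square. Hence $r_\alpha(G) \leq \ell-1$ by Theorem~\ref{thmMain}(ii), and $G$ is not $\ell$-minimal by Lemma~\ref{lemFacet}.
\end{proof}

\section{Twisted squares are a true exception}\label{sec5}

In a twisted square, $u_1,\ldots,u_4$ are pairwise linked. Nevertheless, a twisted square can occur in a graph of $\M_\ell$.

\begin{proposition}\label{propTwisted}
There is a graph in $\M_5$ that contains a twisted square.
\end{proposition}

\begin{proof}
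Let $Q$ be the twisted square on the parts indexed by $J \ce [4]$, with no edges $v_iv_{i+1}$. Add a triangle of singletons $a,b,c$. Join $u_1,u_2,u_3,u_4$ to $\set{a}$, $\set{b}$, $\set{b,c}$, $\set{a,c}$ respectively, and join each $v_i$ to the singletons not adjacent to $u_i$. Call this graph $G \in \K_{7,4}$.

Every $K_4$ of $G^*$ lies in $Q$. Indeed, no wing is adjacent to all three singletons. The only pairs of wings with two common singleton neighbours are $v_1,u_3$ and $v_2,u_4$, and neither pair is linked. Finally, three pairwise linked wings include $u_i$ and $u_{i+2}$ for some $i$, and these have no common singleton neighbour.

Let $U_i$ and $V_i$ be obtained from $S$ by replacing $h_i$ with $u_i$ and with $v_i$, respectively. Let $U_{i,i+1}$ be obtained by replacing $h_i,h_{i+1}$ with $u_i,u_{i+1}$. Put $S_i \ce S \setminus \set{h_i}$ and $S_{ij} \ce S \setminus \set{h_i,h_j}$. Let $\tau \ce 1-\sum_i u_i$ and $q_i \ce 1-h_i-v_i$.

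The family $\T_J$ consists of the four sets $T_i$ and the four sets obtained from $T_i$ by replacing $h_{i+2}$ with $v_{i+2}$. Their vectors are linearly independent. So, in the $13$ coordinates belonging to $Q$, the space $Z_J$ is the common kernel of $\tau,q_1,\ldots,q_4$. Define
\[
z \ce -129\,\hat S+31\sum_i \hat U_i .
\]
Then $\tau(z)=-129$ and $q_i(z)=31$ for all $i$, and $s(z)=-5$. We show that $z \in D_{|I|-3}(I)$ whenever $J \subseteq I \subseteq [7]$. By~\eqref{eqWitness}, the case $I=[7]$ proves the proposition.

\emph{The case $I=J$.} We work in $Q$, and afterwards pad the certificate matrix with zero rows and columns. Let $\delta_X$ denote evaluation at $\chi_X$. For a large constant $N$, define
\begin{align*}
L_0 &\ce 2\sum_i\big(\delta_{U_{i,i+1}}-\delta_{U_i}-\delta_{S_i}\big)+2\delta_{S_{13}}+2\delta_{S_{24}}+\delta_{\emptyset},\\
L &\ce 10\Big(L_0-2\delta_S+N\sum_i(\delta_{V_i}-\delta_S)\Big)+\delta_S+\sum_i\delta_{U_i}.
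\end{align*}
Direct calculation gives $L(\tau)=-129$, $L(q_i)=31$, and
\[
L\Big(\big(\beta\tau+\textstyle\sum_i\beta_iq_i\big)^2\Big) = 30\big(\beta-\sum_i\beta_i\big)^2+\beta^2+\sum_i\beta_i^2 .
\]
Let $M$ be the matrix of the bilinear form $L(fg)$, and let $Y_0 \ce \sum_{T \in \T_J}\hat T\hat T^{\top}$. Then $M$ is positive definite on the kernel of $Y_0$, so $Y_0+\ep M \succeq 0$ for small $\ep$. Also, $Me_0-z \in Z_J$.

It remains to check the conditions on the columns. Consider a product $\pi=\psi\varphi$, where $\psi$ is a literal and $\varphi$ is either a variable or the slack of an edge inequality. If $\pi$ is positive on some member of $\T_J$, its condition holds for small $\ep$. So assume that $\pi$ vanishes on $\T_J$. We must show that $L(\pi) \geq 0$.

Since $\pi$ involves at most three parts, it also vanishes on $S$. If it is positive on some $V_i$, we are done for large $N$. Otherwise it suffices to show that $L_0(\pi) \geq 0$. This is clear unless $\pi$ is positive on some $X \in \set{U_j,S_j}$. In that case $\pi$ vanishes on $X \cup \set{v_j} \in \set{T_j,V_j}$, so one of its factors decreases with $v_j$. There are three possibilities.
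\begin{itemize}
\item $\varphi=q_j$. We have $L_0(q_j)=3$. Also, $L_0(wq_j)$ equals $2$ for $w \in \set{u_{j-1},u_j,u_{j+1}}$ and $0$ for all other vertices $w$. So $L_0(\pi) \geq 0$.
\item $\psi=1-v_j$. Then $\varphi$ vanishes on $S$, so it is $u_i$, $v_i$, $1-h_i-u_i$ or $q_i$ for some $i$. Accordingly $L_0(\pi)$ is $2$, $0$, $1$ or $3$.
\item $\varphi=1-v_j-u_{j\pm1}$. Then $\psi$ vanishes on $S$ but not on $X$, so it is $u_j$ or $1-h_j$. Accordingly $L_0(\pi)$ is $0$ or $1$.
\end{itemize}
Hence $z \in D_1(J)$.

\emph{The inductive step.} Let $I$ also index a singleton $t$. This singleton is adjacent to exactly one of $u_1,u_3$ and to exactly one of $u_2,u_4$. So, for some $i$, it is adjacent to neither $u_i$ nor $u_{i+1}$. Both $i$ and $i+1$ are then loose in $I$, and Lemma~\ref{lemLoose} gives $\hat S_{i,i+1}-3\hat S \in Z_I$. Put
\[
z' \ce -129\,\hat S+31\,\hat S_{i,i+1}+31\,\hat U_{i+2,i+3}.
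\]
Comparing the values of $\tau,q_1,\ldots,q_4$ shows that $z'-z \in Z_J$.

Apply Lemma~\ref{lemRound} to $z'$, with $m=3$ and $p=|I|-4$. Condition (a) holds since $9 \cdot 31>129$. For $j \in J$, the first alternative of (b) holds by Proposition~\ref{propLower}. For $j \notin J$, the second alternative holds by induction and monotonicity. Thus $z'$, and hence $z$, lies in $D_{|I|-3}(I)$.
\end{proof}

\section{The number and edge density of extremal stretched cliques}\label{sec6}

Throughout this section $m \ce \ell-1$, and logarithms are in base $2$. The edges between two stretched parts form one of $15$ \emph{patterns}. Four of these are \emph{single edges}. Four are \emph{forks}, in which one wing (the \emph{centre}) is joined to both wings of the other part. In the seven remaining \emph{crossed} patterns, all four wings see the other part. For single edges and forks, the links are exactly the edges. For crossed patterns, all four pairs are linked.

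\subsection{Two constructions}

For the lower bound in Theorem~\ref{thmCount}(i), split the $m$ stretched parts into three nearly equal classes, one for each pair of vertices of $\Delta$. Give the two wings of each part the two types in its pair.

We use only patterns that link no two wings of the same type. Two parts in the same class admit two such patterns, both single edges. Two parts in different classes admit five, namely three single edges and two forks. Theorem~\ref{thmBalanced} and Lemma~\ref{lemFacet} thus give
\[
2^{m^2/6-O(m)} \cdot 5^{m^2/3-O(m)} = 50^{m^2/6-O(m)}
\]
labelled graphs in $\M_\ell$. Dividing by $(3\ell)!$ gives the required number of isomorphism classes.

For the lower bound in Theorem~\ref{thmCount}(ii), split the stretched parts into five nearly equal classes indexed by $\mZ_5$. Within a class, join $u_i$ to $v_j$ whenever $i<j$. If $P_i$ is in class $c$, join $u_i$ to all wings in class $c+1$, and join $v_i$ to all wings in class $c+2$. Let $U_c$ and $V_c$ denote the sets of $u$-wings and $v$-wings in class $c$. Join the three singletons to the sets in
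\[
\set{V_0,V_1,V_2,V_3,V_4}, \qquad \set{V_0,V_1,U_2,U_3,U_4}, \qquad \set{V_2,V_3,U_4,U_0,U_1},
\]
respectively. The resulting graph has $(\frac15+2\cdot\frac45+o(1))\binom m2 = (\frac9{10}+o(1))\ell^2$ edges.

There are no crossed patterns, so it suffices to check that contracting each $U_c$ and each $V_c$ to a vertex leaves no $K_4$ on the ports. Among these ten vertices, the edges are $U_cV_c$, $U_cU_{c+1}$, $U_cV_{c+1}$, $V_cU_{c+2}$ and $V_cV_{c+2}$. The neighbours of $U_0$ induce the path $U_1V_1V_3V_0U_4$, and the $V_c$ induce a $5$-cycle. By cyclic symmetry, there is no $K_4$ on the ten vertices.

The three displayed sets induce a $5$-cycle and two copies of a $4$-cycle with a pendant edge, so they are triangle-free. Their pairwise intersections $\set{V_0,V_1}$, $\set{V_2,V_3}$ and $\set{U_4}$ are stable, and their common intersection is empty. So no $K_4$ uses a singleton. By Theorem~\ref{thmMain}, the graph belongs to $\M_\ell$.

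\subsection{Matching upper bounds}

A colouring of the pairs of $[m]$ by patterns describes a graph in $\K_{m,m}$. Call the colouring \emph{admissible} if every four parts that contain a $K_4$ of the link graph form a twisted square. By Theorem~\ref{thmMain}(ii), the stretched parts of any graph in $\M_\ell$ give an admissible colouring. The singletons account for only $O(m)$ further edges and $2^{O(m)}$ further choices.

A \emph{template} assigns to each pair a nonempty set of patterns, its \emph{palette}. A template is admissible if every colouring chosen from its palettes is admissible. We use the following theorem of Falgas-Ravry, O'Connell, and Uzzell~\cite[Corollary 2.15]{FOU19}.

\begin{theorem}\label{thmFOU}
Fix a finite set of colours. Let $\mathcal{P}_m$, $m \geq 1$, be nonempty families of colourings of the pairs of $[m]$, closed under order-preserving restriction to subsets. Then $\log|\mathcal{P}_m|$ differs by $o(m^2)$ from the maximum of $\sum \log|\Pi|$, where the sum is over the palettes $\Pi$ of a template and the maximum is over templates all of whose colourings lie in $\mathcal{P}_m$.
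\end{theorem}

For a palette $\Pi$, let $w_1(\Pi) \ce \log|\Pi|$, and let $w_2(\Pi)$ be the largest number of edges of a pattern in $\Pi$. Both upper bounds in Theorem~\ref{thmCount} follow from the next lemma. For (i), combine it with Theorem~\ref{thmFOU}. For (ii), regard a single colouring as a template.

\begin{lemma}\label{lemTemplate}
Let $\lambda_1 \ce \frac13\log 50$ and $\lambda_2 \ce \frac95$. For $k \in \set{1,2}$, the average of $w_k$ over the palettes of an admissible template on $[m]$ is at most $\lambda_k+o(1)$.
\end{lemma}

\begin{proof}
Suppose that, for some $\eta>0$, the average is at least $\lambda_k+2\eta$ for arbitrarily large $m$. Fix $t$ with $(1-\frac1t)(\lambda_k+\eta)>\lambda_k$.

The weights are bounded, so $\Omega(m^t)$ ordered $t$-tuples of distinct points have average weight at least $\lambda_k+\eta$. Among these, $\Omega(m^t)$ have the same array of palettes $(\Pi_{ab})$, where $\Pi_{ab}$ is read from the $a$-th point to the $b$-th. By a theorem of Erd\H{o}s~\cite{Erd64}, a $t$-uniform hypergraph with $O(m)$ vertices and $\Omega(m^t)$ edges contains, for large $m$, a complete $t$-partite subhypergraph with classes of any prescribed constant size. Apply this on $t$ disjoint copies of $[m]$. We obtain disjoint sets $A_1,\ldots,A_t \subseteq [m]$ of large constant size such that every pair from $A_a$ to $A_b$ has palette $\Pi_{ab}$.

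\emph{Inside a class.} Choose a colouring from the template. By Ramsey's theorem, $A_a$ contains four points whose six pairs, read in increasing order, have the same pattern. They do not form a twisted square, which has both single-edge and crossed patterns. So this pattern links neither $u$ to $u$ nor $v$ to $v$, and it must be a single edge between a $u$-wing and a $v$-wing. Thus there are distinct $i_a,j_a \in A_a$ whose palette contains the single edge $u_{i_a}v_{j_a}$.

\emph{Between classes.} We claim that no $\Pi_{ab}$ contains a crossed pattern. Otherwise, use that pattern on all four pairs from $\set{i_a,j_a}$ to $\set{i_b,j_b}$, together with the single edges $u_{i_a}v_{j_a}$ and $u_{i_b}v_{j_b}$. The ends of these two edges are pairwise linked, so the four parts must form a twisted square. The two single edges are then its edges between opposite parts. By the definition of a twisted square, $u_{i_b}$ is adjacent to $u_{j_a}$ but not to $u_{i_a}$. This is impossible, as the two pairs carry the same pattern.

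Let $F$ be the graph on the $2t$ vertices $u_a,v_a$ ($a \in [t]$) with the edges $u_av_a$ and, between classes $a$ and $b$, the union $F_{ab}$ of the patterns in $\Pi_{ab}$. Then $F$ is $K_4$-free. Indeed, represent $u_a$ by $u_{i_a}$ and $v_a$ by $v_{j_a}$. A $K_4$ of $F$ could then be realized on four distinct parts without crossed patterns, contradicting admissibility. In particular, each $F_{ab}$ has at most three edges, and one of the following holds:
\begin{itemize}
\item $F_{ab}$ contains no fork, $w_1(\Pi_{ab}) \leq 1$ and $w_2(\Pi_{ab})=1$;
\item $F_{ab}$ is a fork, $w_1(\Pi_{ab}) \leq \log 3$ and $w_2(\Pi_{ab}) \leq 2$;
\item $F_{ab}$ has three edges and contains two forks, $w_1(\Pi_{ab}) \leq \log 5$ and $w_2(\Pi_{ab}) \leq 2$.
\end{itemize}

\emph{Optimizing.} We follow Motzkin and Straus~\cite{MS65}. Let $W$ be the symmetric matrix with $W_{aa}=1$ and $W_{ab}=w_k(\Pi_{ab})$. Choose a probability vector $x$ that maximizes $x^{\top}Wx$ and, subject to this, has smallest support. Comparison with the uniform vector gives $x^{\top}Wx>\lambda_k$.

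Restrict attention to the $r$ classes in the support of $x$. If $W_{ab} \leq 1$ for two of them, then the quadratic form is convex in the direction $e_a-e_b$, and the support could be reduced. So every $F_{ab}$ contains a fork. No vertex $w$ is the centre of forks into two classes $b$ and $c$. Otherwise $w$, a fork in $F_{bc}$, and the edge joining the ends of that fork would form a $K_4$. Hence, if $e$ of the graphs $F_{ab}$ have three edges, then
\[
\binom r2+e \leq 2r.
\]
In particular, $r \leq 5$.

For $k=2$, we get $x^{\top}Wx \leq 2-\sum_a x_a^2 \leq \frac95$. For $k=1$ and $r \leq 3$, we get
\[
x^{\top}Wx \leq \log5-\tfrac13(\log5-1)=\lambda_1 .
\]
For $k=1$ and $r \in \set{4,5}$, we have $e \leq 2$. These $e$ pairs form a bipartite graph, so the sum of $2x_ax_b$ over them is at most $\frac12$. Therefore
\[
x^{\top}Wx \leq \log3-\tfrac15(\log3-1)+\tfrac12\log\tfrac53<1.84<\lambda_1 .
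\]
Each case is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thmCount}. If only single edges are allowed as patterns, the same proof gives $|\Pi_{ab}| \leq 3$. This is why Theorem~\ref{thmAT} covers at most $27^{(1/6+o(1))\ell^2}$ graphs of $\M_\ell$.

\section{Cubic graphs with linear $\LS_+$-rank}\label{sec7}

Au and Tun\c{c}el~\cite{AT24} constructed graphs of maximum degree three with rank $\Omega(\sqrt{|V(G)|})$. They asked for the true order of growth, both for such graphs and for cubic graphs. The answer follows by combining known ingredients: Grigoriev's functional for parity equations on expanders~\cite{Gri01}, conflict graphs of parity equations as used by Schoenebeck, Trevisan, and Tulsiani~\cite{STT07}, and vertex stretching. By Theorem~\ref{thmLT}, the bound below is optimal up to the constant.

\begin{theorem}\label{thmCubic}
There is $\gamma>0$ such that, for every sufficiently large even $M$, some cubic graph on $M$ vertices has $\LS_+$-rank at least $\gamma M$.
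\end{theorem}

\begin{proof}
There is $h>0$ such that, for all large even $N$, some cubic graph $X$ on $N$ vertices has $|\delta(A)| \geq h|A|$ whenever $|A| \leq N/2$~\cite{Bol88}. Here $\delta(A)$ is the set of edges leaving $A$. Choose signs $b_v \in \set{\pm1}$, $v \in V(X)$, with product $-1$. For $\xi \in \set{\pm1}^{E(X)}$, write $\xi^F \ce \prod_{e \in F}\xi_e$.

Let $D \ce hN/4$. Define a linear functional $L$ on functions of $\xi$ of degree at most $D$ as follows. Put $L(\xi^F) \ce \prod_{v \in A}b_v$ if $F=\delta(A)$ with $|A| \leq N/2$, and $L(\xi^F) \ce 0$ if $F$ is not a cut. Such a set $A$ has size at most $N/4$ and is unique. Consequently $L(\xi^{F \triangle F'})=L(\xi^F)L(\xi^{F'})$ whenever $F$ is a cut and all three sets have size at most $D$. If $g$ has degree at most $D/2$, then grouping its monomials modulo cuts expresses $L(g^2)$ as a sum of squares. So $L(g^2) \geq 0$.

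Let $H$ have a vertex $(v,\sigma)$ for each $v \in V(X)$ and each $\sigma \in \set{\pm1}^{\delta(v)}$ with product $b_v$. Join two vertices if their assignments disagree on some edge of $X$. Then $H$ is $9$-regular and has $4N$ vertices. Also $\alpha(H)<N$, since the equations $\xi^{\delta(v)}=b_v$ have no common solution. For $w=(v,\sigma)$, let $z_w$ be the indicator that $\xi$ extends $\sigma$. It has degree $3$, and $\sum_w L(z_w)=N$. Put $z_0 \ce 1$ and $p \ce \lfloor D/6 \rfloor-1$.

We claim that if $\pi$ is a product of $r \leq p$ factors of the form $z_w$ or $1-z_w$, then $(L(\pi z_w))_w \in \cone(\LS_+^{p-r}(H))$, where $w$ ranges over $\set{0} \cup V(H)$. For $r=p$, the functions $\pi z_w$, $\pi(1-z_w)$ and $\pi(1-z_w-z_{w'})$, for edges $ww'$, are $0$-$1$ valued of degree at most $D/2$. So they equal their squares, and $L$ is nonnegative on them. For $r<p$, the matrix $(L(\pi z_wz_{w'}))_{w,w'}$ is positive semidefinite because $\pi=\pi^2$, and its columns satisfy the required conditions by downward induction on $r$. The case $r=0$ gives $r_+(H)>p$.

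Now take a vertex of degree at least $4$. Replace it by a path $uhv$, join $u$ to two of its former neighbours, and join $v$ to the others. This is a vertex stretching, and it does not decrease $r_+$~\cite{LT03,AT24}. Six such operations turn each vertex of $H$ into seven vertices of degree $3$ and six of degree $2$. Join each vertex of degree $2$ to the subdividing vertex of a new copy of $K_4$ with one edge subdivided. The result is a cubic graph on $172N$ vertices, and its rank exceeds $p$ by Lemma~\ref{lemBasic}(i). Finally, take the largest even $N$ with $172N \leq M-4$, and add a disjoint cubic graph to reach $M$ vertices.
\end{proof}

\section{Some Future Research Directions}\label{sec8}

Three gaps separate our results from a full description of $\ell$-minimal graphs.

\begin{problem}
Let $G \in \K_{n,d}$, and suppose that every $K_4$ of $G^*$ lies in a twisted square. When is $r_\alpha(G)=n-2$?
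\end{problem}

When $G^*$ does contain a $K_4$, this is the only case that Theorem~\ref{thmMain} leaves undecided. It cannot arise for $d \leq 3$, and Proposition~\ref{propTwisted} shows that equality is possible.

\begin{problem}
Does every $\ell$-minimal graph in $\K_{\ell+2,\ell-1}$ belong to $\M_\ell$?
\end{problem}

Lemma~\ref{lemFacet} gives a positive answer when every wing is adjacent to exactly two singletons. A positive answer in general would extend Theorem~\ref{thmCount} to all $\ell$-minimal graphs in $\K_{\ell+2,\ell-1}$.

\begin{problem}
Is $c(\ell)=50^{(1/6+o(1))\ell^2}$, and does $d^+(\ell)$ tend to $\frac15$?
\end{problem}

There are $\ell$-minimal graphs that are not stretched cliques~\cite{AT25b}. We do not know whether they affect either asymptotic.

\end{document}
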